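\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The chromatic index in even dimension]{The chromatic index of finite projective spaces of even dimension}
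\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51E23; 05C15; 11T06; 94B05}
\keywords{Chromatic index; partial spreads; Grassmann graphs; MRD codes; linearized polynomials}

\begin{document}

\begin{abstract}
In this paper we determine the least number of partial spreads into which the lines of $\PG(n,q)$ can be partitioned, for every prime power $q$ and every even $n\geq 8$. This number, the chromatic index, equals $\frac{q^n-1}{q-1}+q+1$, which was previously known only for $q=2$. Our colourings are built from two maximum rank distance codes, obtained by reading one linearized polynomial with the two generators of $\Gal(\F_{q^3}/\fq)$. For $n\in\{4,6\}$ and $q\geq 3$ the exact value remains open, and we determine it up to an additive error smaller than $3q^2$.
\end{abstract}

\maketitle

\section{Introduction}

The problem of arranging the lines of a finite projective space into classes of pairwise disjoint lines is as old as Kirkman's schoolgirl problem, which can be solved in $\PG(3,2)$. It is connected with resolvable designs, with translation planes \cite{Joh} and with the subspace codes used in network coding \cite{SKK}.

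Formally, the \emph{chromatic index} $\chi'(\PG(n,q))$ is the least number of colours needed to colour the lines of $\PG(n,q)$ so that intersecting lines receive different colours. It is also the chromatic number of the Grassmann graph $J_q(n+1,2)$. Write $[k]=(q^k-1)/(q-1)$. Every point is on $[n]$ lines, so $\chi'(\PG(n,q))\geq[n]$. Beutelspacher, Jungnickel and Vanstone \cite{BJV} proved that $\chi'(\PG(n,q))\leq[n+1]$. A colouring with $[n]$ colours is a \emph{parallelism}, and it can exist only for odd $n$. Constructions of parallelisms go back to Denniston \cite{Den}, Beutelspacher \cite{Beu74} and Baker \cite{Bak}.

We are concerned with even $n$, where there are no line spreads and every colour has to miss some points. Meszka \cite{Mes} showed that $\chi'(\PG(n,2))=2^n+2$ for all even $n\geq4$. Later, Xu and Feng \cite{XF} gave a recursive method which reduces the determination of the chromatic index to finding special structures in $\PG(3,q)$ and $\PG(4,q)$, and they used it to construct parallelisms for $q\in\{3,4,8,16\}$. Recently, D'haeseleer, Pavese, Santonastaso and Taranchuk \cite{DPST} coloured Grassmann graphs and their powers by cosets of \emph{maximum rank distance (MRD)} codes, obtaining the correct order of magnitude in $q$. To our knowledge, the exact value of $\chi'(\PG(n,q))$ for even $n\geq 4$ was known only for $q=2$; see the overview in \cite[Section 1]{DPST}.

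\medskip

In this paper we prove that
\begin{equation}\label{eq:main}
\chi'(\PG(n,q))=\frac{q^n-1}{q-1}+q+1
\end{equation}
for every prime power $q$ and every even $n\geq 8$; see Theorem \ref{th:main}. We do not settle $n=4$ and $n=6$ for $q\geq 3$. For these two dimensions, Theorem \ref{th:small} gives the upper bound $[n]+3q^2-1$.

One step of our construction uses the idea by which Neri, Santonastaso and Zullo \cite{NSZ} enlarged two families of MRD codes. One keeps the coefficients of a $\sigma$-polynomial, replaces $\sigma$ by another generator of the Galois group, and controls the rank through a product of conjugate companion matrices. We need only the simplest case of this, where the product is a norm. What matters here is that the second MRD code obtained in this way meets the first one in dimension exactly one; see Theorem \ref{th:pair}. A coset of an MRD code yields a colour class which misses a whole plane, and the pair of codes lets us modify many such classes at once so that they cover this plane; see Lemma \ref{lem:exchange}.

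Two further ideas come from earlier work. The modification just mentioned is an analogue of the reversal of reguli in the parallelisms of Denniston and Beutelspacher. The passage from one dimension to the next follows the recursion of Xu and Feng, whose input in $\PG(3,q)$ is supplied for all $q$ by Lemma \ref{lem:cover}. Unlike \cite{XF}, we need no optimal colouring of $\PG(4,q)$. Instead, the lines of a subspace $\PG(4,q)$ which meet a fixed plane are shared out, mostly among $q^2+1$ larger subspaces through it.

The material is arranged in the following way. Section \ref{sec:prelim} recalls what we use about colourings, rank-metric codes and spreads. In Section \ref{sec:pair} we construct the pair of MRD codes and derive the exchange lemma. The colourings are built in Section \ref{sec:index}, and Section \ref{sec:conclusions} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}

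We first fix the notation. Unless otherwise stated, vector spaces, dimensions and linear maps are over $\fq$, so that $\PG(n,q)$ corresponds to a space of dimension $n+1$. \emph{Points}, \emph{lines} and \emph{planes} are subspaces of dimension $1$, $2$ and $3$. Two subspaces are \emph{disjoint} if they have no common point. A \emph{partial spread} is a set of pairwise disjoint lines, and it is a \emph{spread} if it covers all the points. We write $\N$ and $\Tr$ for the norm and the trace onto $\fq$ of the extension field at hand, and $\tr$ for the trace of an endomorphism.

\subsection{Line colourings and blocking sets}

By a \emph{colouring} of a set of lines we always mean one whose colour classes are partial spreads. We will use the following three results.

\begin{theorem}[\textnormal{\cite{Beu75}}]\label{th:beu}
If $n\geq 2$ is even, every partial spread of $\PG(n,q)$ leaves at least $q^2$ points uncovered.
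\end{theorem}

\begin{theorem}[\textnormal{\cite{Mes}}]\label{th:meszka}
If $n\geq4$ is even, then $\chi'(\PG(n,2))=2^n+2$.
\end{theorem}

\begin{theorem}[\textnormal{\cite{Jam,BS}}]\label{th:jamison}
A set of points of the affine plane $\mathrm{AG}(2,q)$ which meets every affine line has at least $2q-1$ elements.
\end{theorem}

The lower bound in \eqref{eq:main} is a standard count.

\begin{proposition}\label{prop:lower}
If $n\geq 2$ is even, then $\chi'(\PG(n,q))\geq[n]+q+1$.
\end{proposition}

\begin{proof}
Suppose that $[n]+q$ colours suffice. Counting incident point-line pairs and using Theorem \ref{th:beu}, we get $([n]+q)([n+1]-q^2)\geq[n][n+1]$. This simplifies to $[n+1]\geq q[n]+q^2$, whereas $[n+1]=q[n]+1$.
\end{proof}

\subsection{Rank-metric codes and their lifts}

Let $\dim H=2$ and $\dim W=w\geq2$. In this paper an \emph{MRD code} in $\Hom(H,W)$ is a $w$-dimensional subspace $\cC$ whose nonzero elements are injective, that is, a linear MRD code of minimum distance $2$ in the sense of \cite{Del}. Equivalently, for every nonzero $y\in H$ the evaluation $A\mapsto Ay$ is a bijection $\cC\to W$. For an example, identify $W$ with $\F_{q^w}$ and take the $\F_{q^w}$-multiples of one injective map.

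\begin{lemma}\label{lem:images}
Let $\dim\pi=3$ and let $\cC\subseteq\Hom(H,\pi)$ be an MRD code. Every line $\ell$ of $\pi$ is the image of an element $M_\ell\in\cC$, which is unique up to scalars. For all points $Y$ of $H$ and $R$ of $\pi$ there is exactly one $\ell$ with $M_\ell(Y)=R$.
\end{lemma}

\begin{proof}
Suppose that two members of a basis $A,A',A''$ of $\cC$, say $A$ and $A'$, have the same image $\ell$. Some nonzero $y\in H$ satisfies $A''y\in\ell$, and then the evaluation at $y$ is not surjective, a contradiction. Hence the $q^2+q+1$ one-dimensional subspaces of $\cC$ have distinct images, which proves the first claim. The second one is the bijectivity of the evaluation.
\end{proof}

Now let $W$ be a subspace of a space $V$, and let $H$ be a line of $V/W$. A \emph{lift} of $H$ is a line of $V$ whose image in $V/W$ is $H$. If we identify $H$ with one of its lifts, then the lifts are the graphs $\{y+Ay : y\in H\}$ with $A\in\Hom(H,W)$. The graphs of $A$ and $A'$ are disjoint exactly when $A-A'$ is injective. Using one colour for each coset of an MRD code gives the following well-known fact; see \cite{SKK,DPST}.

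\begin{lemma}\label{lem:lifts}
If $\dim W=w\geq2$, the lifts of a line of $V/W$ can be coloured with $q^w$ colours.
\end{lemma}

The companion matrix criterion of \cite{MS}, on which \cite[Section 3]{NSZ} rests, reduces in degree one to the following form of Hilbert's Theorem 90. Note that the condition does not involve the generator.

\begin{lemma}\label{lem:norm}
Let $\theta$ be a generator of $\Gal(\F_{q^k}/\fq)$ and let $a\in\F_{q^k}$. The map $x\mapsto x^\theta-ax$ is invertible on $\F_{q^k}$ if and only if $\N(a)\neq1$.
\end{lemma}

\subsection{Spreads of \texorpdfstring{$\PG(3,q)$}{PG(3,q)}}\label{sec:spreads}

Let $X=\F_{q^2}\times\F_{q^2}$, write $\bar x=x^q$, and let $D$ be a set of representatives of $\F_{q^2}^*/\fq^*$. Put $L_\infty=\{0\}\times\F_{q^2}$. The lines of $X$ disjoint from $L_\infty$ are
\[ L(a,b)=\{(x,ax+b\bar x) : x\in\F_{q^2}\},\qquad a,b\in\F_{q^2}. \]
The Desarguesian spread is $\cP=\{L(a,0) : a\in\F_{q^2}\}\cup\{L_\infty\}$.

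We will need coordinates for a parallelism of the type found in \cite{Den,Beu74}. Let $q\geq3$ and fix $\omega\in\F_{q^2}\setminus\fq$. There are $q^2-q$ linear maps of $\F_{q^2}$ having the same minimal polynomial as $\omega$, and only two of them are $\F_{q^2}$-linear. So we may fix a map $g(x)=g_0x+g_1\bar x$ with $g_1\neq0$ and with no eigenvalue in $\fq$. For $d,x_0\in D$ and $r,s,t\in\fq$, define
\begin{align*}
H(d,r,s,t)&=\big\{\big(x,\;d((s+r\omega)x+tg(x))\big) : x\in\F_{q^2}\big\},\\
T(d,r,x_0)&=\la(x_0,dr\omega x_0),(0,dx_0)\ra,\\
\cS_{d,r}&=\{H(d,r,s,t) : s\in\fq,\ t\in\fq^*\}\cup\{T(d,r,x_0) : x_0\in D\}.
\end{align*}

\begin{lemma}\label{lem:denniston}
The sets $\cS_{d,r}$ are spreads of $X$, and they partition the lines not in $\cP$. Moreover:
\begin{enumerate}[(a)]
\item for fixed $d$ and $r$, the lines $T(d,r,x_0)$ cover the same points as $q+1$ lines of $\cP$, one of which is $L_\infty$;
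\item for fixed $d$ and $t$, the $q^2$ lines $H(d,r,s,t)$ partition the points outside $L_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $d$ and $r$. Since $g$ has no eigenvalue in $\fq$, the lines $H(d,r,s,t)$ with $s,t\in\fq$ form a spread together with $L_\infty$. Those with $t=0$ belong to $\cP$ and form a regulus together with $L_\infty$. The opposite regulus consists of the lines $T(d,r,x_0)$. Hence $\cS_{d,r}$ is a spread and (a) holds.

We have $H(d,r,s,t)=L(d(s+r\omega+tg_0),dtg_1)$. This gives (b), and shows that each $L(a,b)$ with $b\neq0$ arises from exactly one $(d,r,s,t)$. Finally, a line meeting $L_\infty$ in a point is $\la(x_0,y),(0,dx_0)\ra$ for unique $x_0,d\in D$, and $y\equiv dr\omega x_0$ modulo $\fq dx_0$ for a unique $r$.
\end{proof}

\section{A pair of MRD codes}\label{sec:pair}

Throughout this section $q\geq3$. Let $\sigma$ be a generator of $\Gal(\F_{q^3}/\fq)$, so that $\sigma^2$ is the other one, and let $\cT=\{z\in\F_{q^3} : \Tr(z)=0\}$. We begin by choosing the coefficients of our polynomial.

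\begin{lemma}\label{lem:z}
There is a basis $z_1,z_2$ of $\cT$ such that $\N(1-z_2-tz_1)\neq1$ for all $t\in\fq$.
\end{lemma}

\begin{proof}
Let $\Gamma=\{z\in\cT : \N(1-z)=1\}$, and note that $0\in\Gamma$. For nonzero $z\in\cT$ and $t\in\fq$ we have
\[ \N(1-tz)=1+t^2\Tr(z^{1+q})-t^3\N(z). \]
So $\la z\ra$ contains at most one nonzero element of $\Gamma$, and none if $\Tr(z^{1+q})=0$. Therefore $|\Gamma|\leq q+2$. If $q=3$, the choice $z=1$ improves this to $|\Gamma|\leq4$. In all cases $|\Gamma|<2q-1$, so by Theorem \ref{th:jamison} some affine line $z_2+\fq z_1$ of $\cT$ misses $\Gamma$. Since it misses $0$, the elements $z_1,z_2$ are linearly independent.
\end{proof}

Fix such a basis, and write a map $\fq^2\to\F_{q^3}$ as the pair $(\alpha,\beta)$ of the images of the standard basis vectors. Put $M_0=(z_1,z_2)$ and, for $\theta\in\{\sigma,\sigma^2\}$,
\[ \cC_\theta=\{(z_1x,\;x^\theta+(z_2-1)x) : x\in\F_{q^3}\}. \]

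\begin{theorem}\label{th:pair}
Both $\cC_\sigma$ and $\cC_{\sigma^2}$ are MRD codes. Moreover,
\[ \cC_\sigma\cap\cC_{\sigma^2}=\la M_0\ra\quad\mbox{and}\quad \cC_\sigma+\cC_{\sigma^2}=\{(\alpha,\beta) : \Tr(\beta-z_2\alpha/z_1)=0\}. \]
\end{theorem}

\begin{proof}
The evaluation of $\cC_\theta$ at $(1,0)$ is $x\mapsto z_1x$, and the evaluation at $(t,1)$ is $x\mapsto x^\theta-(1-z_2-tz_1)x$. By Lemmas \ref{lem:norm} and \ref{lem:z}, these maps are invertible for either generator $\theta$. Since $x^\sigma=x^{\sigma^2}$ holds exactly for $x\in\fq$, the two codes meet in $\la M_0\ra$. Hence their sum has dimension $5$. On $\cC_\theta$ we have $\beta-z_2\alpha/z_1=x^\theta-x\in\cT$, so the sum is the stated hyperplane.
\end{proof}

We now remove the coordinates. Let $\dim H=2$ and $\dim\pi=3$. A surjective linear map $B\colon\pi\to H$ defines the hyperplane $B^\perp=\{A\in\Hom(H,\pi) : \tr(BA)=0\}$. We call injective maps $M_1,\ldots,M_f\in\Hom(H,\pi)$ \emph{compatible} if there is a surjective $B$ such that every $BM_j$ is nilpotent. A single injective map $M$ is always compatible: for a basis $y_1,y_2$ of $H$, let $B$ send $My_1$, $My_2$ and a third basis vector of $\pi$ to $0$, $y_1$ and $y_2$.

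\begin{corollary}\label{cor:pair}
If $B$ is surjective, $M$ is injective and $BM$ is nilpotent, then there are MRD codes $\cC,\cC'\subseteq\Hom(H,\pi)$ with $\cC\cap\cC'=\la M\ra$ and $\cC+\cC'=B^\perp$.
\end{corollary}

\begin{proof}
Since $\dim\ker B=1$, we have $BM\neq0$. Choose a basis $y_1,y_2$ of $H$ with $BMy_1=0$ and $BMy_2=y_1$, and choose $x\in\pi$ with $Bx=y_2$. Then $My_1,My_2,x$ is a basis of $\pi$, and in these bases all the pairs $(B,M)$ under consideration have the same matrices. So it is enough to treat one pair.

Take $M_0$ and $B(x)=(-\Tr(z_2x/z_1),\Tr(x))$. This $B$ is surjective because $z_2/z_1\notin\fq$. We have $B(z_1)=0$ and $B(z_2)\in\la(1,0)\ra$, so $BM_0$ is nilpotent. Finally, $B^\perp$ is the hyperplane of Theorem \ref{th:pair}.
\end{proof}

\begin{corollary}\label{cor:pencil}
Let $P$ be a point of $\pi$. There are isomorphisms $M_\ell\colon H\to\ell$, one for each line $\ell$ of $\pi$, such that:
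\begin{enumerate}[(a)]
\item for all points $Y$ of $H$ and $R$ of $\pi$, exactly one $\ell$ satisfies $M_\ell(Y)=R$;
\item the $q+1$ maps $M_\ell$ with $\ell$ through $P$ are compatible.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary \ref{cor:pair} there is an MRD code $\cC$ inside some $B^\perp$. After applying an automorphism of $\pi$ we may assume that $\ker B=P$. Take the maps $M_\ell\in\cC$ of Lemma \ref{lem:images}, so that (a) holds. If $\ell$ passes through $P$, then $BM_\ell$ is singular and has trace zero, hence it is nilpotent.
\end{proof}

We can now translate this into geometry. Let $\pi$ be a plane in a space $V$. A line of $V$ has \emph{type} $(R,Y)$ if it meets $\pi$ exactly in the point $R$ and its image in $V/\pi$ is the point $Y$. There are $q^2$ lines of each type.

\begin{lemma}\label{lem:exchange}
Let $H$ be a line of $V/\pi$, let $0\leq f\leq q$, and let $M_1,\ldots,M_f\in\Hom(H,\pi)$ be compatible. Let $C$ be a set of $q^3$ colours, let $K_1,\ldots,K_f$ be pairwise disjoint subsets of $C$ of size $q^2$, and let $e_1,\ldots,e_f$ be distinct colours outside $C$.

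Then one can colour the lifts of $H$ with $C\cup\{e_1,\ldots,e_f\}$, and \emph{offer} $q+1$ pairwise disjoint lines to each colour of each $K_j$, so that the following hold.
\begin{enumerate}[(a)]
\item For each point $Y$ of $H$, every colour in $K_j$ is offered one line of type $(M_j(Y),Y)$, and every line of this type is offered to exactly one colour in $K_j$.
\item Outside $\pi$, the lines offered to $c\in K_j$ cover the same points as $q$ of the lifts of colour $e_j$. None of these points is on a lift of colour $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f=0$ this is Lemma \ref{lem:lifts}. Otherwise, identify the lifts with $\Hom(H,\pi)$. By Corollary \ref{cor:pair} there are a map $B$ and MRD codes $\cC_j,\cC'_j$ with $\cC_j\cap\cC'_j=\la M_j\ra$ and $\cC_j+\cC'_j=B^\perp$ for all $j\leq f$. Let $A_1,\ldots,A_q$ represent the cosets of $B^\perp$. For $j>f$, split $A_j+B^\perp$ into $q^2$ cosets of $\cC_1$, and give each of them its own colour from $C\setminus(K_1\cup\dots\cup K_f)$.

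Let $j\leq f$. Give the colour $e_j$ to $A_j+\cC'_j$, and label the $q^2$ cosets of $\cC_j$ in $A_j+B^\perp$ by the elements of $K_j$. The coset labelled $c$ meets $A_j+\cC'_j$ in a set $A^{(c)}+\la M_j\ra$. Give the colour $c$ to the rest of this coset, and offer to $c$ the lines
\[ \la y+A^{(c)}y,\;M_jy\ra,\qquad \la y\ra\mbox{ a point of }H. \]
They are pairwise disjoint because $M_j$ is injective. Outside $\pi$ they cover the same points as the $q$ graphs of the maps in $A^{(c)}+\la M_j\ra$. These maps have colour $e_j$ and lie in the same coset of $\cC_j$ as the maps of colour $c$, which proves (b).

The maps $A^{(c)}$ represent the elements of $A_j+\cC'_j$ modulo $\la M_j\ra$. Since $\cC_j'$ is MRD, the vectors $A^{(c)}y$ represent the elements of $\pi/\la M_jy\ra$, for each nonzero $y\in H$. This proves (a).
\end{proof}

In the situation of Lemma \ref{lem:exchange} we say that $H$ is \emph{treated with $C$ and the exchanges $(M_j,K_j,e_j)$}. A colour \emph{accepts} a line offered to it if the line is given that colour.

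\begin{remark}\label{rem:proper}
Suppose that several lines of $V/\pi$ are treated, and that some of the offers are accepted. By Lemma \ref{lem:exchange}(b), the lines of a colour $c$ form a partial spread provided that the lines of $V/\pi$ whose treatment involves $c$ are pairwise disjoint, and that $c$ accepts at most one line through each point of $\pi$.
\end{remark}

\section{Study of the chromatic index}\label{sec:index}

In this section we first colour the lines of a $7$-dimensional space which are not contained in a given $5$-dimensional subspace. We then carry this to higher dimensions, and glue $q^2+1$ modified copies into an optimal colouring of $\PG(8,q)$. The dimensions $n=4$ and $n=6$ are considered last. Except in Theorem \ref{th:main}, we assume that $q\geq3$.

Let $U\subset Z$ have dimensions $w$ and $w+2$. A \emph{relative colouring} of $(Z,U)$ is a colouring of the lines of $Z$ not contained in $U$, with $q^{w-1}(q+1)$ \emph{outer} colours and $[w-1]+q$ \emph{inner} colours, in which every line with an inner colour is disjoint from $U$.

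\subsection{Colourings in dimension seven}

\begin{proposition}\label{prop:seven}
If $\dim U=5$ and $\dim Z=7$, then $(Z,U)$ has a relative colouring.
\end{proposition}

\begin{proof}
Choose a plane $\pi\subset U$, and identify $Z/\pi$ with the space $X$ of Section \ref{sec:spreads} so that $U/\pi=L_\infty$. We have to colour the lifts of all lines other than $L_\infty$, and the lines of type $(R,Y)$ with $Y$ outside $L_\infty$.

Let $P$ be a point of $\pi$, and let $\ell_0,\ldots,\ell_q$ be the lines of $\pi$ through $P$. By Corollary \ref{cor:pencil} there are compatible isomorphisms $\iota_i\colon\F_{q^2}\to\ell_i$. Since $q(q-1)\geq q+1$, we can choose distinct pairs $(s_0,t_0),\ldots,(s_q,t_q)\in\fq\times\fq^*$. For $\kappa=(d,r,s)\in D\times\fq\times\fq$ and $0\leq i\leq q$, put
\[ H_{\kappa,i}=H(d,r,s+s_i,t_i),\qquad M_{\kappa,i}\colon H_{\kappa,i}\to\ell_i,\quad(x,y)\mapsto\iota_i(dx). \]
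These maps have the following property.
\begin{itemize}
\item[$(*)$] Given $i$, a point $R$ of $\ell_i$ and a point $Y$ outside $L_\infty$, there is exactly one $\kappa$ such that $Y$ is on $H_{\kappa,i}$ and $M_{\kappa,i}(Y)=R$.
\end{itemize}
Indeed, if $Y=\la(x,y)\ra$, then the condition $\iota_i(dx)\in R$ determines $d$, and Lemma \ref{lem:denniston}(b) determines $r$ and $s$.

Split the $q^4(q+1)$ outer colours into sets $K_\kappa$ of size $q^2$. Split the $[4]+q=q^3+(q+1)^2$ inner colours into a set $C_0$ of size $q^3$ and single colours $e_{d,i}$, with $d\in D$ and $0\leq i\leq q$. Treat each line of $\cP\setminus\{L_\infty\}$ with $C_0$ and no exchange. Treat each $H\in\cS_{d,r}$ with $\bigcup_{s}K_{(d,r,s)}$ and the exchanges
\[ (M_{\kappa,i},K_\kappa,e_{d,i})\quad\mbox{for all $(\kappa,i)$ such that }H_{\kappa,i}=H. \]
Let us check that Lemma \ref{lem:exchange} applies. Two distinct pairs $(\kappa,i)$ giving the same $H$ agree in $d$, $r$, $t_i$ and $s+s_i$, so they differ both in $i$ and in $s$. Hence there are at most $q$ of them, their sets $K_\kappa$ are disjoint, and their colours $e_{d,i}$ are distinct. Their maps are compatible, because they are obtained by composing the $\iota_i$ with one and the same isomorphism $H\to\F_{q^2}$.

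Let each $c\in K_\kappa$ accept all the lines offered to it on $H_{\kappa,0}$ and, for $i\geq1$, the lines offered to it on $H_{\kappa,i}$ which do not pass through $P$. The sets $\ell_0,\ell_1\setminus P,\ldots,\ell_q\setminus P$ partition the points of $\pi$. So $c$ accepts exactly one line through each point of $\pi$. By $(*)$ and Lemma \ref{lem:exchange}(a), every line of type $(R,Y)$ with $Y$ outside $L_\infty$ is accepted exactly once.

A colour in $K_{(d,r,s)}$ is involved only on lines of $\cS_{d,r}$, and a colour in $C_0$ only on lines of $\cP\setminus\{L_\infty\}$. The colour $e_{d,i}$ is involved only on the lines $H(d,r,s,t_i)$ with $r,s\in\fq$. By Lemma \ref{lem:denniston} and Remark \ref{rem:proper} we have a colouring. Inner colours appear only on lifts of lines disjoint from $L_\infty$, and such lifts are disjoint from $U$.
\end{proof}

With one more colour, we can also colour some lines of $U$, while keeping control of the points of $U$ at which the colours other than the outer ones appear. For a line $\ell$ of $\pi$ and an isomorphism $M\colon U/\pi\to\ell$, let $\cA(M)$ consist of $\ell$ and of all the lines of type $(M(Y),Y)$, where $Y$ runs over the points of $U/\pi$.

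\begin{proposition}\label{prop:absorb}
Let $\pi\subset U\subset Z$ have dimensions $3$, $5$ and $7$. Let $\ell$ be a line of $\pi$, let $Q$ be a point of $\ell$, and let $M\colon U/\pi\to\ell$ be an isomorphism. Let $O$ and $I$ be disjoint sets of $q^4(q+1)$ and $[4]+q+1$ colours. Let $F,F'\subset I$ be equal or disjoint sets of size $q^2+1$, and let $e\in I\setminus(F\cup F')$.

Then the lines of $Z$ not contained in $U$, together with the lines in $\cA(M)$, can be coloured with $O\cup I$ in such a way that, whenever a line of colour $c\in I$ passes through a point $R$ of $U$, one of the following holds:
\begin{enumerate}[(a)]
\item $R$ is on $\ell$, $R\neq Q$ and $c\in F$;
\item $R=Q$ and $c\in F'$;
\item $R$ is outside $\pi$ and $c=e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start from the colouring in the proof of Proposition \ref{prop:seven}, with $\ell_0=\ell$, outer colours $O$ and inner colours $I\setminus\{e\}$. If $F=F'$, choose a set $J=J'\subset C_0$ of size $q^2$. If $F\neq F'$, choose disjoint sets $J,J'\subset C_0$ of size $q^2$ and a further colour $k'\in C_0$. This is possible since $q^3\geq2q^2+1$.

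\medskip
\noindent\underline{\textbf{Step I:} the lines of $\cA(M)$ other than $\ell$.}
Fix any $\kappa=(d,r,s)$. For each point $R$ of $\ell$, let $Y_R=M_{\kappa,0}^{-1}(R)$, let $L_R$ be the line of $\cP$ through $Y_R$, and let $T_R$ be the line of $\cS_{d,r}$ through the point $M^{-1}(R)$ of $L_\infty$. The $T_R$ are the $q+1$ lines $T(d,r,x_0)$. By Lemma \ref{lem:denniston}(a) they cover exactly $q+1$ lines of $\cP$. None of these is an $L_R$, since $H_{\kappa,0}$ is disjoint from every $T_R$. The $L_R$ are distinct because $H_{\kappa,0}\notin\cP$. Thus the $2q+2$ lines $T_R,L_R$ are pairwise disjoint.

So far these lines were treated with no exchange. Treat them again, with the same sets of $q^3$ colours, but now with one exchange each. On $T_R$ use an injective map sending $M^{-1}(R)$ to $R$, the set $K_\kappa$ and the colour $e$. On $L_R$ use an injective map sending $Y_R$ to $R$, the set $J$ (or $J'$ if $R=Q$) and the colour $e$.

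For each $R$, the lines of type $(R,Y_R)$ had been accepted by the colours in $K_\kappa$. Let them be accepted instead by the colours in $J$ (or $J'$ if $R=Q$), to which they are offered on $L_R$. In their place, let the colours in $K_\kappa$ accept the lines of type $(R,M^{-1}(R))$, offered on $T_R$. No other new offer is accepted. By Remark \ref{rem:proper} we still have a colouring, and it now includes $\cA(M)\setminus\{\ell\}$.

\medskip
\noindent\underline{\textbf{Step II:} the line $\ell$.}
Since $q^2+1>2q+2$, some $L_*\in\cP$ is disjoint from all the lines $T_R$ and $L_R$. In particular $L_*\neq L_\infty$. Pick a point $Y_*$ of $L_*$. By $(*)$ there is $\kappa'=(d',r',s')$ with $M_{\kappa',0}(Y_*)=Q$. We have $\kappa'\neq\kappa$, because $Y_*$ is not on $H_{\kappa,0}$.

Pick $c\in K_{\kappa'}$ and put $k=e_{d',0}$. Consider the $q+1$ lines which $c$ accepted on $H_{\kappa',0}$, and the $q$ lifts of colour $k$ which cover the same points outside $\pi$. Give the colour $c$ to these $q$ lifts and to $\ell$, and give the colour $k$ to the $q+1$ lines. The set of points covered by $c$ is unchanged. The colour $k$ gains the points of $\ell$, and it covered no point of $\pi$ before. So we still have a colouring.

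If $F=F'$, put $k'=k$ and stop. Otherwise, replace $k'$ by $e$ on the lifts of $L_*$, which is allowed by the choice of $L_*$. Now $k'$ covers no point of $\pi$ and no point with image $Y_*$. The line of colour $k$ through $Q$ has type $(Q,Y_*)$, so we can change its colour to $k'$.

\medskip
In the final colouring, the colours in $J\cup\{k\}$ appear at the points of $\ell$ other than $Q$, those in $J'\cup\{k'\}$ appear at $Q$, and $e$ appears only outside $\pi$. There is no other occurrence of a colour of $I$ at a point of $U$. It remains to rename the colours of $I\setminus\{e\}$ so that $J\cup\{k\}=F$ and $J'\cup\{k'\}=F'$.
\end{proof}

\subsection{Raising the dimension}

The argument of this subsection is modelled on the recursion of Xu and Feng \cite{XF}. It requires a multiple covering of the lines of $\PG(3,q)$ by spreads, which we now construct.

\begin{lemma}\label{lem:cover}
There is a multiset of spreads of $X$, each containing exactly one line of $\cP$, such that every line of $\cP$ is in $q^2+q$ of them and every other line is in $q^2$ of them.
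\end{lemma}

\begin{proof}
For $\beta\in\F_{q^2}^*$, let $\cR_\infty(\beta)=\{L(\alpha,\beta) : \alpha\in\F_{q^2}\}\cup\{L_\infty\}$. This is a spread which shares only $L_\infty$ with $\cP$. For $z\in\F_{q^2}$, let $\cR_z(\beta)$ be its image under the map $(u,x)\mapsto(x,u+zx)$. This map preserves $\cP$, so $\cR_z(\beta)$ shares only $L(z,0)$ with $\cP$. A line not in $\cP$ belongs to $\cR_z(\beta)$ if and only if, for some $\alpha$, all its vectors $(x,y)$ satisfy
\[ x=\alpha u+\beta\bar u,\qquad\mbox{where }u=y-zx. \]

Take $\cR_z(\beta)$ with multiplicity $\mu(\beta)$, where $\mu(\beta)=2$ if $\beta\in D$ and $\mu(\beta)=1$ otherwise. Take $\cR_\infty(\beta)$ with multiplicity $q(\mu(1/\bar\beta)-1)$. The values of $\mu$ on each coset of $\fq^*$ add up to $q$. Each line of $\cP$ is then in $q(q+1)$ spreads, and for the other lines there are two cases.

\medskip
\noindent\underline{\textbf{Case I:} a line $L(a,b)$ with $b\neq0$.}
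Here $u=(a-z)x+b\bar x$. We can solve for $x$ exactly when $t=\N(b)-\N(a-z)$ is nonzero, and then $x=(b\bar u-\overline{(a-z)}u)/t$, so that $\beta=b/t$. Each $t\in\fq^*$ comes from $q+1$ values of $z$, except for $t=\N(b)$, which comes from one value and gives $\beta=1/\bar b$. So the spreads $\cR_z(\beta)$ contribute $(q+1)q-q\mu(1/\bar b)$. The spread $\cR_\infty(b)$ contributes $q(\mu(1/\bar b)-1)$, and the total is $q^2$.

\medskip
\noindent\underline{\textbf{Case II:} a line $\la(x_0,y_0),(0,y_1)\ra$ with $x_0y_1\neq0$.}
Put $u_0=y_0-zx_0$ and $\delta=u_0\bar y_1-\bar u_0y_1$. The vectors of the line have $x=sx_0$ and $u=su_0+ty_1$, with $s,t\in\fq$. If $\delta=0$, the line meets $L(z,0)$ and is in no $\cR_z(\beta)$. Otherwise $x=x_0(u\bar y_1-\bar uy_1)/\delta$, so that $\beta=-x_0y_1/\delta$. As $z$ varies, $\delta$ takes each value of trace zero $q$ times. Hence $\beta$ runs $q$ times through one coset of $\fq^*$. The line is in no $\cR_\infty(\beta)$, so the total is again $q^2$.
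\end{proof}

\begin{proposition}\label{prop:frame}
Let $U\subset V$ have dimensions $w\geq2$ and $w+4$. There are subspaces $Z_0,\ldots,Z_{q^2}$ of dimension $w+2$, meeting pairwise in $U$, with the following property. Given pairwise disjoint sets $O_0,\ldots,O_{q^2}$ of $q^{w-1}(q+1)$ colours each, the lines contained in no $Z_j$ can be coloured with these colours so that every line with a colour in $O_j$ is disjoint from $Z_j$.
\end{proposition}

\begin{proof}
Identify $V/U$ with $X$, and let the $Z_j$ be the preimages of the lines of $\cP$. A line which meets $U$ lies in some $Z_j$, so the lines to be coloured are the lifts of the lines not in $\cP$. Take $q^{w-2}$ copies of the multiset of Lemma \ref{lem:cover}, and label the $q^{w-1}(q+1)$ spreads containing $Z_j/U$ by the colours in $O_j$. A line not in $\cP$ is in $q^w$ of the labelled spreads. Colour its lifts with their labels, using Lemma \ref{lem:lifts}. Since lifts of disjoint lines are disjoint, this is a colouring with the required property.
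\end{proof}

\begin{corollary}\label{cor:step}
For every even $n\geq6$,
\[ \chi'(\PG(n,q))-[n]\leq\chi'(\PG(n-2,q))-[n-2]. \]
\end{corollary}

\begin{proof}
We first show that relative colourings exist for every odd $w\geq5$. For $w=5$ this is Proposition \ref{prop:seven}. Assume it for $w$, and take the subspaces and the colouring of Proposition \ref{prop:frame}. For each $j\geq1$, add a relative colouring of $(Z_j,U)$ with outer colours $O_j$, always using the same set $I$ of inner colours. This colours all the lines of $V$ not contained in $Z_0$. The lines with a colour in $I\cup O_0$ are disjoint from $Z_0$, and $|I\cup O_0|=[w+1]+q$. There are $q^{w+1}(q+1)$ other colours, so we have a relative colouring of $(V,Z_0)$.

Now take a relative colouring of $(Z,U)$ with $w=n-1$. It has $[n]-[n-2]$ outer colours. By Proposition \ref{prop:lower} it has fewer than $\chi'(\PG(n-2,q))$ inner colours, and these can all be reused in an optimal colouring of the lines of $U$.
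\end{proof}

\subsection{The exact value}

\begin{theorem}\label{th:main}
For every prime power $q$ and every even $n\geq8$,
\[ \chi'(\PG(n,q))=\frac{q^n-1}{q-1}+q+1. \]
\end{theorem}

\begin{proof}
For $q=2$ this is Theorem \ref{th:meszka}, so let $q\geq3$. By Proposition \ref{prop:lower} and Corollary \ref{cor:step}, it is enough to colour the lines of a $9$-dimensional space $V$ with $[8]+q+1$ colours.

Choose subspaces $\pi\subset U$ of dimensions $3$ and $5$, and apply Proposition \ref{prop:frame}. This uses $(q^2+1)q^4(q+1)=[8]-[4]$ colours and leaves the lines contained in some $Z_j$. Let $I$ be a set of $[4]+q+1$ further colours. Split it into sets $F_0,\ldots,F_q$ of size $q^2+1$ and $q+1$ remaining colours.

\medskip
\noindent\underline{\textbf{Step I:} distributing the colours of $I$.}
In $\pi$, choose a line $\ell_\infty$ with points $Q_0,\ldots,Q_q$, and a point $P$ outside $\ell_\infty$. For $1\leq j\leq q$, let $m_j$ be the line joining $P$ and $Q_j$. For $0\leq j\leq q$, choose a bijection $\tau_j$ from the lines of $\pi$ through $Q_j$ onto $\{0,\ldots,q\}$, such that $\tau_j(\ell_\infty)=0$ and, if $j\geq1$, $\tau_j(m_j)=j$. For a line $\ell$ of $\pi$ and a point $R$ of $\ell$, put
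\[ F(R,\ell)=\begin{cases} F_j & \mbox{if $R$ is outside $\ell_\infty$ and $\ell$ passes through $Q_j$,}\\ F_{\tau_j(\ell)} & \mbox{if }R=Q_j.\end{cases} \]
For fixed $R$, these $q+1$ sets are pairwise disjoint. For fixed $\ell$, the set $F(R,\ell)$ is the same for all $R$, with at most one exception. Moreover, $F(R,m_j)=F_j$ for every point $R$ of $m_j$, and $F(R,\ell)=F_0$ can hold only if $\ell$ passes through $Q_0$.

Next, choose pairwise distinct colours $e_\ell\in I$, one for each line $\ell$ of $\pi$. For the $q+1$ lines through $Q_0$ take the colours outside $F_0\cup\dots\cup F_q$, and for the other $q^2$ lines take colours in $F_0$. Then $e_\ell\notin F_1\cup\dots\cup F_q$, and $e_\ell\notin F(R,\ell)$ for all points $R$ of $\ell$.

\medskip
\noindent\underline{\textbf{Step II:} colouring.}
Take the isomorphisms $M_\ell\colon U/\pi\to\ell$ given by Corollary \ref{cor:pencil} for the point $P$. By part (a) of that corollary, the sets $\cA(M_\ell)$ partition the lines of $U$ which meet $\pi$. The other lines of $U$ are the lifts of $U/\pi$.

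For $1\leq j\leq q$, write $F_j=K_j\cup\{k_j\}$ with $|K_j|=q^2$. The maps $M_{m_j}$ are compatible, so we can treat the line $U/\pi$ with $K_1\cup\dots\cup K_q$ and the $q$ exchanges $(M_{m_j},K_j,e_{m_j})$. Let all the offers be accepted, and give the colour $k_j$ to $m_j$. This colours the lifts of $U/\pi$ and the lines in $\cA(M_{m_1}),\ldots,\cA(M_{m_q})$. We call it the \emph{central part}.

There are $q^2+1$ lines $\ell$ of $\pi$ different from $m_1,\ldots,m_q$. We use them to relabel the $q^2+1$ pairs $(Z_j,O_j)$ as $(Z_\ell,O_\ell)$. For each such $\ell$, choose a point $Q$ of $\ell$ so that $F(R,\ell)$ has a constant value $F$ for $R\neq Q$. Apply Proposition \ref{prop:absorb} to $Z_\ell$, with this $Q$ and $F$ and with
\[ M=M_\ell,\qquad O=O_\ell,\qquad F'=F(Q,\ell),\qquad e=e_\ell. \]
We call the result the \emph{part $\ell$}. Every line of $V$ has now been coloured exactly once.

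\medskip
\noindent\underline{\textbf{Step III:} verification.}
A colour in $O_\ell$ is used only in the part $\ell$, whose lines lie in $Z_\ell$, and on a partial spread disjoint from $Z_\ell$. So it causes no conflict. Two lines from different parts can meet only in a point $R$ of $U$. It remains to see that different parts use disjoint sets of colours of $I$ at such a point.

Suppose that $R$ is in $\pi$. The part $\ell$ uses a colour of $I$ at $R$ only if $R$ is on $\ell$, and then the colour is in $F(R,\ell)$. The central part uses only colours from the sets $F(R,m_j)$ with $m_j$ through $R$. All these sets are pairwise disjoint.

Suppose that $R$ is outside $\pi$. The only colour of $I$ that the part $\ell$ can use at $R$ is $e_\ell$. The central part uses only colours in $K_1\cup\dots\cup K_q\cup\{e_{m_1},\ldots,e_{m_q}\}$. By Step I there is no overlap, and the proof is complete.
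\end{proof}

\subsection{The two remaining dimensions}

For $n\in\{4,6\}$ we obtain a weaker bound. It uses the multiples of the code $\cC_\sigma$, which form a net of the kind introduced by Andr\'e \cite{And}.

\begin{theorem}\label{th:small}
For $n\in\{4,6\}$ we have $[n]+q+1\leq\chi'(\PG(n,q))\leq[n]+3q^2-1$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:lower} and Corollary \ref{cor:step}, we only need the upper bound for $n=4$. Let $V=H\oplus\pi$ with $H=\fq^2$ and $\pi=\F_{q^3}$, and keep the notation of Theorem \ref{th:pair}. The cosets of the MRD code $\F_{q^3}M_0$ are
\[ \cG_\gamma=\{(\alpha,\beta) : \beta-z_2\alpha/z_1=\gamma\},\qquad\gamma\in\F_{q^3}. \]
Let $u$ run over representatives of $\F_{q^3}^*/\fq^*$. By Lemma \ref{lem:images}, the images $u\cT$ of the maps $uM_0$ are the lines of $\pi$. The MRD codes $u\cC_\sigma$ meet pairwise in $0$: a nonzero element of $u\cC_\sigma$ determines $ux$ and $ux^\sigma$, hence $x$ and $u$ up to factors in $\fq^*$.

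On $u\cC_\sigma$ we have $\beta-z_2\alpha/z_1=u(x^\sigma-x)$. So $\cG_\gamma$ meets $u\cC_\sigma$ if and only if $\gamma\in u\cT$, and then it meets it in a set $A_{u,\gamma}+\la uM_0\ra$. As in the proof of Lemma \ref{lem:exchange}, and by Lemma \ref{lem:images}, every line meeting $\pi$ in exactly one point occurs once among the lines
\[ E(u,\gamma,Y)=\la y+A_{u,\gamma}y,\;uM_0y\ra,\qquad\gamma\in u\cT,\quad Y=\la y\ra\subset H. \]
We form the following partial spreads.
\begin{itemize}
\item For each $u$, the graphs of the nonzero elements of $u\cC_\sigma$, together with the line $u\cT$. We add $H$ to one of these classes.
\item For each $u$, the $q+1$ lines $E(u,0,Y)=\la y,uM_0y\ra$.
\item For each $\gamma\neq0$, the graphs of the elements of $\cG_\gamma$ which lie in no $u\cC_\sigma$, together with the lines $E(u,\gamma,Y)$ which do not pass through $\la\gamma\ra$.
\end{itemize}
The last ones are partial spreads because the sets $A_{u,\gamma}+\la uM_0\ra$ are disjoint subsets of $\cG_\gamma$, and the corresponding lines $u\cT$ meet only in $\la\gamma\ra$.

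Since $\cG_0\subseteq\bigcup_u u\cC_\sigma$, the only lines left are the $E(u,\gamma,Y)$ through $\la\gamma\ra$. There is one for each pair $(\gamma,Y)$ with $\gamma\neq0$. Each point of $\pi$ is on $q^2-1$ of them, and no point of $H$ is on any. For fixed $Y=\la y\ra$, the $q^3-1$ remaining lines with image $Y$ are permuted by $\F_{q^3}^*$, acting by multiplication on $\pi$ and trivially on $H$. This group is transitive on the $q^3-1$ points $\la y+x\ra$ with $0\neq x\in\pi$, so each of these points is on $q$ remaining lines.

Hence a remaining line meets at most $q^2-2+q(q-1)$ others, and they can be coloured greedily with $2q^2-q-1$ colours. Altogether we have used
\[ 2(q^2+q+1)+(q^3-1)+(2q^2-q-1)=[4]+3q^2-1 \]
colours.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

We have determined the chromatic index of $\PG(n,q)$ for all $q$ and all even $n\geq8$. Equivalently, the Grassmann graph $J_q(m,2)$ has chromatic number $[m-1]+q+1$ for all odd $m\geq9$. The main tool was a pair of MRD codes which differ only in the choice of a generator of the Galois group. The following questions remain.

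\begin{itemize}
\item Does \eqref{eq:main} hold for $n=4$ and $n=6$ when $q\geq3$? By Corollary \ref{cor:step}, a positive answer for $n=4$ gives one for $n=6$. Our proof needs $q^2+1$ subspaces $Z_\ell$ meeting pairwise in $U$, and in $\PG(6,q)$ there is room for only one.
\item The bound of Theorem \ref{th:small} ends with a greedy step. It would be interesting to replace the term $3q^2-1$ by one which is linear in $q$.
\item We changed the generator only in a $\sigma$-polynomial of degree one. One may ask whether polynomials of higher degree give exchanges for subspaces of dimension $k\geq3$, and whether these improve the bounds of \cite{DPST} for the powers of the Grassmann graphs.
\end{itemize}

\end{document}
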